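\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\AAA}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dom}{dom}

\title{The classification problem for degree spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the isomorphism type of any countable structure can be coded in a degree spectrum, even in the spectrum of a linear ordering. We also show that equality of degree spectra is complete for the second hyperjump. So classifying degree spectra is strictly harder than classifying countable structures.
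\end{abstract}

\maketitle

\section{Introduction}

Greenberg, Montalb\'an and Slaman \cite{GMS} obtained the following higher analogue of a theorem of Slaman \cite{Sla98} and Wehner \cite{Weh98}.

\begin{theorem}\label{thm_GMS}
Some countable structure has an $X$-computable copy precisely when $X$ is not hyperarithmetic.
\end{theorem}

The \emph{degree spectrum} $\Spec(A)$ of a countable structure $A$ is the set of oracles that compute a copy of $A$. Theorem \ref{thm_GMS} was offered as a step towards a classification of all degree spectra, and later work has continued one class of degrees at a time. Harrison-Trainor \cite{HT25} showed that the non-arithmetic degrees form a spectrum. The degrees that are not below $\mathbf 0''$ do not (Andrews, Cai, Kalimullin, Lempp, Miller and Montalb\'an \cite{ACKLMM}), and neither do the PA degrees (Andrews and Miller \cite{AM15}). A general classification has remained out of reach; see the discussion in \cite{HT25}. In this paper we determine how hard it is to classify degree spectra.

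We use the framework of Friedman and Stanley \cite{FS89}, in which classification problems are compared by Borel reductions. By a \emph{graph} we mean any binary relation on $\w$. Every countable structure in a computable language can be turned effectively into a graph, in a way that preserves its spectrum and that preserves and reflects isomorphism \cite{HKSS,Mon21}. So the problem is to understand the equivalence relation $\Spec(A)=\Spec(B)$ on graphs.

Upper cones are spectra (Richter \cite{Ric81}), so this relation is at least as complicated as Turing equivalence. On the other hand, a spectrum usually forgets most of the isomorphism type: all computable structures have the same one. Our first theorem says that after a suitable coding it forgets nothing.

\begin{theorem}\label{thm_complete}
There is a continuous map $M\mapsto M^*$ from graphs to graphs such that for all $M$ and $N$,
\[ M\cong N \iff \Spec(M^*)=\Spec(N^*) \iff \Spec(M^*)\subseteq\Spec(N^*). \]
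\end{theorem}

Thus any system of complete invariants for degree spectra yields complete invariants for all countable structures. No computable map can satisfy Theorem \ref{thm_complete}, since it would give all computable graphs the same spectrum. Ours can be computed from any $1$-generic set, and so from a low set. In Section \ref{sec_LO} we obtain a continuous map of the same kind whose values are linear orderings.

The same construction describes the ordering of spectra by inclusion, that is, Muchnik reducibility between structures. An oracle computes only countably many structures, so each spectrum is contained in only countably many others. For orderings whose predecessors can be listed in a Borel way, there is no further restriction.

\begin{theorem}\label{thm_universal}
Let $\preccurlyeq$ be a quasi-ordering of the graphs. Suppose that there are Borel functions $F_0,F_1,\dots$ such that $N\preccurlyeq M$ if and only if $N\cong F_i(M)$ for some $i$. Then there is a Borel map $M\mapsto M^\dagger$ such that $N\preccurlyeq M$ if and only if $\Spec(M^\dagger)\subseteq\Spec(N^\dagger)$.
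\end{theorem}

Equality of spectra turns out to be harder than isomorphism. As written it is a $\Pi^1_2$ relation, whereas isomorphism is $\Sigma^1_1$. We compute its exact complexity, along with that of a basic case of the question which sets are spectra. Let $\OO^x$ denote the hyperjump of $x$.

\begin{theorem}\label{thm_exact}
Let $x\in 2^\w$. As relations on indices of $x''$-computable graphs $A$ and $B$, each of the following is $\Pi^1_1(\OO^x)$-complete, that is, many-one equivalent to $\OO^{\OO^x}$:
\begin{enumerate}
\item $\Spec(A)\subseteq\Spec(B)$;
\item $\Spec(A)=\Spec(B)$;
\item $\Spec(A)\cup\Spec(B)$ is a degree spectrum.
\end{enumerate}
\end{theorem}

It follows that none of these three relations on graphs lies in the $\sigma$-algebra generated by the analytic sets. So even for unions of two spectra, no countable Boolean combination of analytic conditions on $A$ and $B$ decides whether the union is a spectrum. It also follows that degree spectra do have complete invariants, and that exactly two hyperjumps are needed to find them.

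\begin{corollary}\label{cor_invariants}\
\begin{enumerate}
\item There is a map $I$ from graphs to graphs, with $I(A)$ uniformly computable from $\OO^{\OO^A}$, such that $\Spec(A)=\Spec(B)$ if and only if $I(A)\cong I(B)$.
\item There is no triple consisting of a real $z$, a Borel function $J$ and an analytic equivalence relation $E$ such that $\Spec(A)=\Spec(B)$ if and only if $J(\OO^{A\oplus z})\mathrel{E}J(\OO^{B\oplus z})$.
\end{enumerate}
In particular, isomorphism of graphs is Borel reducible to equality of spectra, and not conversely.
\end{corollary}

Several of our ingredients are known. Trees of tuples come from \cite{FS89}, and their spectra were studied by Harrison-Trainor and Montalb\'an \cite{HM22}. Sets are coded by enumeration as in \cite{Weh98,GMS}. Our forcing descends from the generic copies of \cite{Kni86,AKMS,Chi90}. Completeness of an index set has been used to rule out characterisations of computable categoricity \cite{DKLLMT} and of decidable presentability \cite{HT18}, and like \cite{HT18} we devote a separate sort to each opponent. As in \cite{GMS}, we exploit the fact that nonstandard ordinals can be made to look alike. The new ingredient is Theorem \ref{thm_oracle}, which produces oracles that can do nothing with a certain kind of structure except copy it.

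We leave two questions open. In Theorem \ref{thm_exact}(3) the set of degrees is given by a pair of structures. We do not know the exact complexity of being a degree spectrum when the set is given by a Borel code. We also do not know whether Theorem \ref{thm_exact} holds for linear orderings.

\section{Coding isomorphism types in spectra}

In this section we prove Theorems \ref{thm_complete} and \ref{thm_universal}.

\subsection{Discussion}

The tree of tuples of a graph $M$, with each tuple marked by its atomic type, determines $M$ up to isomorphism. Its spectrum does not, since any oracle can build the tree of any computable graph. We therefore replace the marks by generic sets. The set attached to a node will determine both its atomic type and the set attached to its parent. A copy of the tree enumerates all of these sets, but need not compute the table that says what they mean.

Suppose that an opponent is given one such tree and tries to build another. The only way to obtain a legal set is to copy it. Two nodes that appear to carry the same set may later turn out to differ, so the children of a node must be copied from the children of its source. This gives a homomorphism from the opponent's tree to ours. Moreover, the opponent cannot see which tuple a node stands for. We can decide this after we learn that the node is being copied, and so make the opponent copy every element of $M$. The homomorphism then becomes a back-and-forth system.

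There are two complications. The opponent may copy one set from several nodes at once. We will only confine its sources to a finite set, and obtain the homomorphism by compactness. The opponent may also use finite advice about our tree, so we reserve a separate sort for each opponent.

For Section \ref{sec_exact} we need to offer the opponent a sequence of blind choices between graphs. We arrange many trees of tuples along a forest, and join consecutive ones by generic sets as well. This forces the opponent to follow a single branch of the forest, and we can decide afterwards which branch it was.

\subsection{The proof}

We first define the structures and state the theorem about oracles. We then deduce Theorems \ref{thm_complete} and \ref{thm_universal}.

\subsubsection{Labelled structures}

A \emph{labelled structure} is a countable structure, called its \emph{skeleton}, in which some elements, called \emph{sites}, carry subsets of $\w$ as \emph{labels}. Isomorphisms must preserve labels. An oracle $Y$ \emph{presents} a labelled structure if there is a copy whose skeleton is $Y$-computable and in which the relation ``$n$ belongs to the label of $b$'' is $Y$-c.e.

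To obtain an ordinary structure, attach to each site $b$, for each $n$ in its label, infinitely many new points satisfying a unary predicate $P_n$. An oracle computes a copy of the result if and only if it presents the labelled structure, and both translations are uniform. So we may treat labelled structures as graphs.

\subsubsection{Generic labels}

The set $\Sigma$ of \emph{names} is the computable set of formal expressions generated by
\[ \mathtt{root}(e,k,i),\qquad \mathtt{node}(\s,t,i),\qquad \mathtt{link}(\s,\s',i), \]
where $e,k,i<\w$, $\s$ and $\s'$ are names, and $t$ is the atomic type of a finite tuple in a graph. Atomic types include the equalities that hold in the tuple.

Fix an oracle $Z$; for Theorems \ref{thm_complete} and \ref{thm_universal} we can take $Z=\emptyset$. Fix a set $U\subseteq\Sigma\times\w$ that is $1$-generic relative to $Z$, and let $U_\s=\{n:(\s,n)\in U\}$. We may choose $U\le_{\mathrm T}Z'$. We identify a number $\ell$ with $\{0,\dots,\ell-1\}$. Genericity gives the following two facts.
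\begin{itemize}
\item[(G1)] If $F\subseteq\Sigma$ is finite and $\s\notin F$, then $U_\s\setminus\bigcup_{\tau\in F}U_\tau$ is infinite.
\item[(G2)] If $\rho\subseteq\ell<\w$, then every infinite computable set of names contains infinitely many $\s$ with $U_\s\cap\ell=\rho$.
\end{itemize}

\subsubsection{Schemes}

A \emph{scheme} is a countable forest, whose elements we call \emph{options}, together with a graph $M_o$ for each option $o$. Every option has a finite \emph{level}, and each option of level $k+1$ has one \emph{parent}, of level $k$.

\begin{definition}\label{def_structure}
Let $\bS$ be a scheme and let $e<\w$. The labelled structure $\AAA_e(\bS)$ has four \emph{kinds} of elements.
\begin{itemize}
\item The \emph{options} of $\bS$.
\item For each option $o$ and all $i,j<\w$, a \emph{root} $(o,i,j)$ with parent $o$. Its name is $\mathtt{root}(e,k,i)$, where $k$ is the level of $o$. It \emph{lies over} $o$ and \emph{represents} the empty tuple.
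\item For each root or node $y$ and all $a,i,j<\w$, a \emph{node} $(y,a,i,j)$ with parent $y$. Suppose that $y$ lies over $o$, represents $\bar a$, and has name $\s$. Then the new node lies over $o$, represents $\bar aa$, and has name $\mathtt{node}(\s,t,i)$, where $t$ is the atomic type of $\bar aa$ in $M_o$.
\item For each root $r$ over an option $o$, each root $r'$ over a child of $o$, and all $i,j<\w$, a \emph{link} $(r,r',i,j)$ with first parent $r$ and second parent $r'$. Its name is $\mathtt{link}(\s,\s',i)$, where $\s$ and $\s'$ are the names of $r$ and $r'$.
\end{itemize}
All of these elements have \emph{sort} $e$. A root or node has the level of the option it lies over, and a link has the level of its second parent. The skeleton records only kinds, sorts, levels and parents. The sites are the roots, nodes and links, and a site with name $\s$ has label $U_\s$.

We let $\AAA(\bS)$ be the disjoint union of the structures $\AAA_e(\bS)$ for $e<\w$.
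\end{definition}

The skeleton of $\AAA_e(\bS)$ does not depend on the graphs $M_o$. Replacing each $M_o$ by an isomorphic graph does not change the isomorphism type of $\AAA_e(\bS)$. The name of a site determines its kind, its sort, its level, and the names of those of its parents that are sites. The name of a node also determines the atomic type of the tuple it represents.

We use two types of scheme. A \emph{path} of length $m\in\{1,\w\}$ has one option on each level $k<m$ and no others. We identify it with its sequence of graphs $\seq{N_k}_{k<m}$. For a graph $M$, we use the path of length $1$ to define
\[ M^*=\AAA(\seq{M}). \]

The second type is built from a family of graphs $M_\nu$, indexed by the nonempty strings $\nu\in\w^{<\w}$. The options of level $k$ in the \emph{full scheme} of this family are the sequences $\seq{c,(n_1,i_1),\dots,(n_k,i_k)}$, with all entries natural numbers. Such an option carries the graph $M_{\seq{c,n_1,\dots,n_k}}$. If $k>0$, its \emph{value} is $n_k$.

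\subsubsection{The oracle}

For permutations of $\w$, genericity refers to the ordering of finite injective sequences by extension.

\begin{theorem}\label{thm_oracle}
Let $\bS$ be the full scheme of a family of graphs $M_\nu$, and let $f\in\w^\w$. There are an oracle $X$ and a permutation $G$ of $\w$ with the following properties.
\begin{enumerate}
\item $X$ presents $\AAA(\bS)$, and $X$ presents $(M_{\seq c})^*$ uniformly in $c$.
\item $G$ is $1$-generic relative to $X\oplus Z$.
\item Let $m\in\{1,\w\}$, and for each $e$ let $\bN_e=\seq{N_{e,k}}_{k<m}$ be a path. Suppose that $X\oplus G\oplus Z$ presents $\AAA_e(\bN_e)$ uniformly in $e$. Then there are $e$ and $c$ such that $N_{e,k}\cong M_{\seq c\cat(f\rest k)}$ for all $k<m$.
\end{enumerate}
\end{theorem}

The graphs $M_\nu$ and the function $f$ are arbitrary here; they may compute $U$.

\subsubsection{The proofs of Theorems \ref{thm_complete} and \ref{thm_universal}}

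The structure $M^*$ is uniformly computable from $M\oplus U$, so it depends continuously on $M$. If $M\cong N$ then $M^*\cong N^*$, and the two spectra are equal.

Suppose that $\Spec(M^*)\subseteq\Spec(N^*)$. Apply Theorem \ref{thm_oracle} with $M_\nu=M$ for all $\nu$, and with any $f$. The oracle $X$ presents $M^*$, so it presents $N^*$. Hence it presents $\AAA_e(\seq N)$ uniformly in $e$, and (3) gives $N\cong M$. This proves Theorem \ref{thm_complete}.

\medskip

For Theorem \ref{thm_universal}, note that the hypothesis and reflexivity give $N\preccurlyeq M$ whenever $N\cong M$. By transitivity, $\preccurlyeq$ depends only on isomorphism types. For $w\in(\w\times\w)^{<\w}$ define graphs $M[w]$ by $M[\seq{}]=M$ and $M[w\cat(i,j)]=F_i(M[w])$. Let $M^\dagger$ be the tree $(\w\times\w)^{<\w}$, with its parent function, and with a copy of $M[w]^*$ attached to each $w$.

The children of $w$ carry exactly the isomorphism types that are $\preccurlyeq M[w]$, each infinitely often. Building an isomorphism level by level, we see that the part of $M^\dagger$ at and above $w$ is isomorphic to $N^\dagger$ whenever $M[w]\cong N$. So if $N\preccurlyeq M$, then every copy of $M^\dagger$ computes a copy of $N^\dagger$.

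Conversely, suppose that $\Spec(M^\dagger)\subseteq\Spec(N^\dagger)$. Let $\seq{w_c}$ be a computable list of the tree, and apply Theorem \ref{thm_oracle} to a family with $M_{\seq c}=M[w_c]$. By (1), $X$ presents $M^\dagger$. So it presents $N^\dagger$, and hence $N^*$. By (3), $N\cong M[w_c]\preccurlyeq M$ for some $c$.

\subsection{Building the oracle}

We now prove Theorem \ref{thm_oracle}. Let $\mathcal B$ be the skeleton of $\AAA(\bS)$, which is a computable structure. Let $h(b)$ be the name of the site $b$ in $\AAA(\bS)$. We build an automorphism $g$ of $\mathcal B$, and let $X$ be a list of the pairs $(b,n)$ with $n\in U_{h(g(b))}$. The construction is not effective.

\subsubsection{Conditions}

A subset of $\mathcal B$ is \emph{closed} if it contains the parents of its members. A \emph{partial automorphism} is an injection $p$ from a finite closed set into $\mathcal B$ that preserves kinds, sorts, levels and parents, and fixes each option of level $0$ in its domain. For a site $b\in\dom p$ we write $h_p(b)=h(p(b))$.

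Apart from the options of level $0$, every element of $\mathcal B$ shares its kind and its parents with infinitely many others. So any element can be added to the domain or to the range of $p$, once its parents have been added.

A \emph{list} is a finite sequence of pairs $(b,n)$, where $b$ is a site of $\mathcal B$ and $n<\w$. A \emph{condition} is a triple $q=(p,s,\gamma)$ such that
\begin{itemize}
\item $p$ is a partial automorphism;
\item $s$ is a list, and every pair $(b,n)$ in $s$ has $b\in\dom p$ and $n\in U_{h_p(b)}$;
\item $\gamma$ is a finite injective sequence of natural numbers.
\end{itemize}
The \emph{domain} of $q$ is $\dom p$. Conditions are extended coordinatewise.

Let $a<\w$. An extension $p'$ of $p$ is \emph{$a$-fresh} if every $b\in\dom p'\setminus\dom p$ satisfies the following.
\begin{itemize}
\item If $b$ is a site, then $h_{p'}(b)\ne h_{p'}(b')$ for all other sites $b'\in\dom p'$.
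\item If $b$ is a node, then $p'(b)$ has the form $(y,a,i,j)$.
\item If $b$ is an option of level $k+1$, then $p'(b)$ has value $f(k)$.
\end{itemize}
An extension is \emph{fresh} if it is $a$-fresh for some $a$. We use the same words for extensions of conditions.

\begin{lemma}\label{lem_fresh}
Let $p$ be a partial automorphism, let $E\supseteq\dom p$ be finite and closed, and let $a,\ell<\w$. For each site $b\in E\setminus\dom p$, let $\rho_b\subseteq\ell$. Then $p$ has an $a$-fresh extension $p'$ with domain $E$ such that $U_{h_{p'}(b)}\cap\ell=\rho_b$ for each of these sites.
\end{lemma}

\begin{proof}
Add the new elements one at a time, parents first. Fix the options of level $0$. Send any other option to an unused option with the required parent and value. For a site $b$, the parents of the image are already determined, and if $b$ is a node we use $a$. Take $j=0$ and let $i$ vary. The names of the resulting candidates form an infinite computable set. By (G2), one of them is a name $\s$ that has not yet been used and satisfies $U_\s\cap\ell=\rho_b$.
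\end{proof}

\subsubsection{Confinement}

Let $W$ be a c.e.\ operator, to be used with the oracle $X\oplus G\oplus Z$. For a list $t$ and a finite injective sequence $\delta$, let $W[t,\delta]$ be the set of numbers enumerated by computations whose queries to the first two oracles are answered by $t$ and $\delta$. This set is $Z$-c.e., uniformly in $t$ and $\delta$.

\begin{definition}\label{def_confine}
Let $q=(p,s,\gamma)$ be a condition, and let $S$ be a set of sites in $\dom p$. We say that $q$ \emph{confines $W$ to $S$} if there is some $\ell<\w$ with the following property. Suppose that $t\supseteq s$ is a list, and that every pair $(b,n)$ in $t$ with $b\in\dom p$ and $n<\ell$ has $n\in U_{h_p(b)}$. Then for every $\delta\supseteq\gamma$ and every $n\ge\ell$ in $W[t,\delta]$, there is some $b\in S$ such that $(b,n)$ occurs in $t$.
\end{definition}

If $q$ confines $W$ to $S$, then so does every extension of $q$. Note that the list $t$ need not respect the labels from $\ell$ onwards. So confinement uses only finitely much information about the labels, and survives a change of names.

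\begin{lemma}\label{lem_rename}
Let $(p',s',\gamma')$ extend a condition $q$, and let $a<\w$. Fix finitely many pairs $(W,S)$ such that $(p',s',\gamma')$ confines $W$ to $S$. Then $q$ has an $a$-fresh extension $(p'',s',\gamma')$, with $\dom p''=\dom p'$, that confines $W$ to $S$ for each of these pairs.
\end{lemma}

\begin{proof}
Let $\ell$ exceed all the numbers listed in $s'$ and the bounds that witness the given confinements. Apply Lemma \ref{lem_fresh} with $E=\dom p'$ and $\rho_b=U_{h_{p'}(b)}\cap\ell$.
\end{proof}

The next lemma says that a label can only be obtained by copying it.

\begin{lemma}\label{lem_confine}
Let $q=(p,s,\gamma)$ be a condition and let $\s$ be a name. Suppose that $W[s',\gamma']\subseteq U_\s$ for every extension $(p',s',\gamma')$ of $q$. Then $q$ confines $W$ to the set of sites $b\in\dom p$ with $h_p(b)=\s$.
\end{lemma}

\begin{proof}
Say that a list $t$ \emph{respects} a set $V\subseteq\Sigma\times\w$ if every pair $(b,n)$ in $t$ with $b\in\dom p$ has $n\in V_{h_p(b)}$. Call $V$ \emph{bad} if there are a list $t\supseteq s$ respecting $V$ and some $\delta\supseteq\gamma$ such that $W[t,\delta]\not\subseteq V_\s$. Since $h_p$ is finite, the bad sets form a $\Sigma^0_1(Z)$ class.

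The set $U$ is not bad. For suppose that $t$ and $\delta$ show that it is. By Lemma \ref{lem_fresh} we can extend $p$ to some $p'$ whose domain contains all the sites in $t$, so that $U_{h_{p'}(b)}$ contains all the numbers in $t$ whenever $b$ is a new site. Then $(p',t,\delta)$ is an extension of $q$ that contradicts the hypothesis.

Since $U$ is $1$-generic relative to $Z$, there is some $\ell$ such that no set agreeing with $U$ on $\Sigma\times\ell$ is bad. Let $t$ and $\delta$ be as in Definition \ref{def_confine} for this $\ell$, and put
\[ V=\big(U\cap(\Sigma\times\ell)\big)\,\cup\,\{(h_p(b),n): (b,n)\text{ occurs in }t,\ b\in\dom p,\ n\ge\ell\}. \]
Then $t$ respects $V$, and $V$ is not bad. So $W[t,\delta]\subseteq V_\s$. By the definition of $V$, each $n\ge\ell$ in $V_\s$ comes from a pair $(b,n)$ in $t$ with $h_p(b)=\s$.
\end{proof}

\subsubsection{The opponents}

Let $\mathcal D_e$ be the skeleton of $\AAA_e(\bN)$, where $\bN$ is a path of length $1$ if $e$ is even, and of length $\w$ if $e$ is odd. These skeletons are uniformly computable. On each level $k$ of $\mathcal D_e$ fix a root $d_{e,k}$. Let $\seq{W_i}$ list the c.e.\ operators, and for each site $d$ of $\mathcal D_e$ define the operator $W_{e,d}$ by
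\[ W_{e,d}^Y=\{n:\seq{e,d,n}\in W^Y_{\lfloor e/2\rfloor}\}. \]
This is the label that the $e$th opponent gives to $d$.

An \emph{$e$-constraint} is a pair $(d,S)$, where $d$ is a site of $\mathcal D_e$ and $S$ is a finite set of sites of $\mathcal B$ of sort $e$. A condition \emph{imposes} this constraint if it confines $W_{e,d}$ to $S$.

A map $\pi$ from some sites of $\mathcal D_e$ to sites of $\mathcal B$ \emph{preserves parents} if whenever $d,d'\in\dom\pi$ and $d'$ is a parent of $d$, the site $\pi(d')$ is the corresponding parent of $\pi(d)$. A set of $e$-constraints is \emph{consistent} if there is a map $\pi$ that preserves parents and satisfies $\pi(d)\in S$ for every $(d,S)$ in the set.

\subsubsection{The construction}

We start with the empty condition and carry out each of the following tasks once. In each task, ``extension'' means an extension of the current condition. If the extension that a task looks for does not exist, the task does nothing.
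\begin{itemize}
\item[(T1)] For $b\in\mathcal B$ and $n<\w$: pass to a fresh extension $(p,s,\gamma)$ with $b\in\dom p$. If $b$ is a site and $n\in U_{h_p(b)}$, append $(b,n)$ to $s$.
\item[(T2)] For $b\in\mathcal B$: add $b$ to the range of the partial automorphism, adding to the range only elements of the least closed set containing $b$.
\item[(T3)] For a c.e.\ operator $W$: pass to a fresh extension $(p,s,\gamma)$ such that $W$, using only $s$ and $Z$, enumerates an initial segment of $\gamma$.
\item[(T4)] For a c.e.\ operator $W$ and a name $\s$: pass to a fresh extension $(p,s,\gamma)$ such that $W[s,\gamma]\not\subseteq U_\s$.
\item[(T5)] For $e<\w$: pass to a fresh extension that imposes a finite inconsistent set of $e$-constraints.
\item[(T6)] For odd $e$ and $k<\w$: pass to a fresh extension that imposes an $e$-constraint of the form $(d_{e,k},S)$.
\item[(T7)] For $e,a<\w$ and a root or node $d$ of $\mathcal D_e$: pass to an $a$-fresh extension that imposes an $e$-constraint $(d',S)$, where $d'$ is a node with parent $d$, and $S$ is disjoint from the domain of the current condition.
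\end{itemize}
By Lemma \ref{lem_rename}, each of (T3)--(T7) succeeds as soon as \emph{any} extension has the property in question, whether or not that extension is fresh.

Only (T2) makes extensions that may fail to be fresh, and we delay it as follows. If $b$ has sort $e$ and level $k$, then (T2) for $b$ comes after (T5) for $e$. If $e$ is odd, it also comes after (T6) for $(e,0),\dots,(e,k)$. Each task has finitely many prerequisites, and these have none of their own. So the tasks can be listed in order type $\w$ subject to this rule.

Let $g$, $X$ and $G$ be the unions of the three coordinates of the resulting conditions, and let $\hat h=h\circ g$.

\subsubsection{Verification}

By (T1) and (T2), $g$ is an automorphism of $\mathcal B$, and $X$ lists exactly the pairs $(b,n)$ with $n\in U_{\hat h(b)}$. So $X$ presents $\AAA(\bS)$ on the skeleton $\mathcal B$. Since $g$ fixes the options of level $0$, the options $\seq c$ of all sorts, with the roots and nodes over them, form a presentation of $(M_{\seq c})^*$. This proves part (1) of Theorem \ref{thm_oracle}.

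For part (2), let $W^{X\oplus Z}$ be a set of injective sequences that contains no initial segment of $G$. Then (T3) for $W$ did nothing; let $(p,s,\gamma)$ be the condition at that point. No $\delta\supseteq\gamma$ belongs to $W^{X\oplus Z}$. Otherwise, take a later condition $(p',s',\gamma')$ with $s'$ long enough to enumerate $\delta$; the extension $(p',s',\delta)$ would have made the task succeed. So $G$ is $1$-generic relative to $X\oplus Z$. In particular, it is a permutation of $\w$.

\medskip

We turn to part (3). Let $Y=X\oplus G\oplus Z$, and suppose that $Y$ presents $\AAA_e(\bN_e)$ uniformly in $e$. Consider those $e$ whose parity corresponds to the length $m$. Uniformly in such $e$, the oracle $Y$ computes an isomorphism from $\mathcal D_e$ to the presented skeleton. Indeed, the options are matched by their levels, and once parents have been matched, the infinitely many sites of a given kind with those parents are matched in numerical order.

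Pulling back the labels, we get a $Y$-c.e.\ set of triples $\seq{e,d,n}$, say $W_i^Y$. For the rest of the proof fix the $e\in\{2i,2i+1\}$ of the relevant parity. There is then an isomorphism $\varphi$ from $\mathcal D_e$ to the skeleton of $\AAA_e(\bN_e)$ such that, writing $\eta(d)$ for the name of $\varphi(d)$,
\[ W_{e,d}^Y=U_{\eta(d)}\qquad\text{for every site $d$ of $\mathcal D_e$.} \]
Call an $e$-constraint \emph{imposed} if some condition of the construction imposes it. All later conditions then impose it too.

\begin{claim}\label{clm_sources}
If $(d,S)$ is imposed, then $\hat h(b)=\eta(d)$ for some $b\in S$. For every site $d$ there is an imposed constraint $(d,S_d)$ such that $\hat h(b)=\eta(d)$ for all $b\in S_d$.
\end{claim}

\begin{proof}
Apply Definition \ref{def_confine} to initial segments of $X$ and $G$. We see that all but finitely many elements of $U_{\eta(d)}$ lie in $\bigcup_{b\in S}U_{\hat h(b)}$, and (G1) gives the first statement. For the second, (T4) did nothing for $W_{e,d}$ and $\eta(d)$, so Lemma \ref{lem_confine} applies. The sites it gives have sort $e$, because names determine sorts.
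\end{proof}

\begin{claim}\label{clm_hom}
There is a map $\pi$, defined on all sites of $\mathcal D_e$, that preserves parents and satisfies $\pi(d)\in S$ for every imposed constraint $(d,S)$. In particular, $\hat h(\pi(d))=\eta(d)$ for all $d$.
\end{claim}

\begin{proof}
We first show that (T5) did nothing for $e$. Suppose instead that it produced a condition $(p,s,\gamma)$ imposing an inconsistent set. Every site of sort $e$ in $\dom p$ was added by a fresh extension, so $h_p$ is injective on these sites. For each $d$ that occurs in the inconsistent set, let $\pi_0(d)$ be the unique site $b\in\dom p$ with $h_p(b)=\eta(d)$. By Claim \ref{clm_sources} this site exists, and it lies in $S$ for each constraint $(d,S)$ in the set. Suppose that $d,d'\in\dom\pi_0$ and that $d'$ is a parent of $d$. The corresponding parent $b'$ of $\pi_0(d)$ lies in $\dom p$. We have $h_p(b')=\eta(d')$, because a name determines the names of the parents. So $b'=\pi_0(d')$. Thus the set is consistent, a contradiction.

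Any finitely many imposed constraints are imposed by a single extension of the condition at which (T5) was considered. So they are consistent. The requirements on $\pi$ therefore define a family of closed subsets of the compact space $\prod_d S_d$ with the finite intersection property. Let $\pi$ lie in their intersection.
\end{proof}

For $k<m$, the site $\pi(d_{e,k})$ is a root of sort $e$ and level $k$, as its name shows. Let $o_k$ be its parent, and let $o_0=\seq c$.

\begin{claim}\label{clm_branch}
For each $k<m$, the option $g(o_k)$ carries the graph $M_{\seq c\cat(f\rest k)}$.
\end{claim}

\begin{proof}
We have $g(o_0)=o_0$, so we may assume that $m=\w$. There is a link of $\mathcal D_e$ with parents $d_{e,k}$ and $d_{e,k+1}$. Its image under $\pi$ is a link with parents $\pi(d_{e,k})$ and $\pi(d_{e,k+1})$. Hence $o_{k+1}$ is a child of $o_k$.

It remains to see that $g(o_{k+1})$ has value $f(k)$. By Claim \ref{clm_sources}, task (T6) for $(e,k+1)$ succeeded. It imposed a constraint $(d_{e,k+1},S)$, and $\pi(d_{e,k+1})\in S$. So $o_{k+1}$ was in the domain at the end of that task. Up to that point, options of sort $e$ and level $k+1$ had been added only by fresh extensions. These give the value $f(k)$.
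\end{proof}

Finally, fix $k<m$, and write $N=N_{e,k}$ and $M=M_{\seq c\cat(f\rest k)}$. Let $d$ range over $d_{e,k}$ and the nodes descended from it. Let $\bar u_d$ be the tuple of $N$ represented by $\varphi(d)$, and let $\bar v_d$ be the tuple of $M$ represented by $g(\pi(d))$. We check that the pairs $(\bar u_d,\bar v_d)$ form a back-and-forth system.

For $d=d_{e,k}$ both tuples are empty. For every $d$ they have the same atomic type, since $\varphi(d)$ and $g(\pi(d))$ both have name $\eta(d)$.

Given $d$ and $u\in N$, there is a node $d'$ with parent $d$ such that $\bar u_{d'}=\bar u_du$. Since $\pi$ preserves parents, $\bar v_{d'}$ extends $\bar v_d$.

Given $d$ and $a\in M$, consider task (T7) for $e$, $a$ and $d$. The function $\eta$ takes infinitely many values on the nodes with parent $d$. So for one of these nodes $d''$, the set $S_{d''}$ is disjoint from the finite domain that was current when the task began. Hence the task succeeded. It imposed a constraint $(d',S)$, where $d'$ is a node with parent $d$, and all the sites in $S$ were added by an $a$-fresh extension. Since $\pi(d')\in S$, we get $\bar v_{d'}=\bar v_da$, and $\bar u_{d'}$ extends $\bar u_d$.

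So $N\cong M$, and the proof of Theorem \ref{thm_oracle} is complete.

\section{Linear orderings}\label{sec_LO}

Linear orderings do not realise every degree spectrum \cite{Ric81}. Nevertheless, their spectra suffice for Theorem \ref{thm_complete}.

\begin{theorem}\label{thm_LO}
There is a continuous map $M\mapsto L(M)$ from graphs to linear orderings such that
\[ M\cong N\iff\Spec(L(M))=\Spec(L(N))\iff\Spec(L(M))\subseteq\Spec(L(N)). \]
\end{theorem}

We use the following instance of the theorem of Ash and Knight on pairs of structures \cite{AK90}; see also \cite[Chapters 15 and 18]{AK00}.

\begin{theorem}\label{thm_pairs}
If $V\subseteq\w$ is $\Sigma^0_5(Y)$, then there are uniformly $Y$-computable linear orderings $K_n$ such that $K_n\cong\w^2\cdot2$ for $n\in V$, and $K_n\cong\w^2$ for $n\notin V$.
\end{theorem}

Take $Z=\emptyset^{(4)}$. The structure $M^*$ has no links, so its sites form a labelled forest. We code this forest by nested shuffle sums, in the manner of \cite{FS89}. For $c\ge2$ let $[c]=\Rat+c+\Rat$, and let $c(e,r)=3+\seq{e,r}$. If $y$ is a site of sort $e$ that represents a tuple of length $r$, let
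\[ K(y)=[c(e,r)]+\sum_{n<\w}\big([2]+K_n(y)\big), \]
where $K_n(y)$ is $\w^2\cdot2$ if $n$ belongs to the label of $y$, and is $\w^2$ otherwise.

Partition $\Rat$ computably into dense sets $Q_j$ for $j<\w$. Computably list the roots of $M^*$, and the children of each site, in order type $\w$. A nonempty finite sequence $u$ of rationals now determines a site $y_u$: an entry in $Q_j$ tells us to take the $j$th root, or the $j$th child. Order these sequences lexicographically, each preceding its extensions, and let
\[ L(M)=\sum_u K(y_u). \]
This ordering is uniformly computable from $M\oplus U$. Any two partitions of $\Rat$ into $\w$ many dense sets are isomorphic, with any prescribed matching of the pieces. Applying this level by level shows that $M\cong N$ implies $L(M)\cong L(N)$.

\begin{lemma}\label{lem_LO}
An oracle $Y$ computes a copy of $L(M)$ if and only if $Y^{(4)}$ presents $M^*$.
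\end{lemma}

\begin{proof}
Suppose that $Y^{(4)}$ presents $M^*$. As in the previous section, we can pull the labels back to the standard computable skeleton, where they are uniformly $\Sigma^0_5(Y)$. Theorem \ref{thm_pairs} gives uniformly $Y$-computable copies of the orderings $K_n(y)$, and so a $Y$-computable copy of $L(M)$.

Conversely, fix a $Y$-computable copy of $L(M)$. A \emph{marker} is a maximal block of consecutive points whose size is finite and at least $2$. The markers are exactly the middle parts of the summands $[c]$, and being a marker is a $\Pi^0_2(Y)$ property of a tuple. The markers of size at least $3$ correspond to the sequences $u$. If such a marker has size $c(e,r+1)$, then the marker of its parent is the nearest one of size $c(e,r)$ to its left, and $Y^{(3)}$ can find it.

In the same way, $Y^{(3)}$ finds the successive markers of size $2$ that follow the marker of $u$. Between the $n$th of these and the next lies a copy of $\Rat+K_n(y_u)+\Rat$, in which $K_n(y_u)$ consists of the points with an immediate successor. Now $n$ belongs to the label of $y_u$ if and only if $K_n(y_u)$ contains two points between which infinitely many points have no immediate predecessor. This is a $\Sigma^0_5(Y)$ condition.

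So $Y^{(4)}$ presents the labelled forest of sequences $u$, with its sorts. This is the forest of $M^*$ with every root and every child repeated infinitely often. Because of the index $j$ in Definition \ref{def_structure}, the repetition does not change the isomorphism type. Adding one option for each sort gives $M^*$.
\end{proof}

To finish the proof of Theorem \ref{thm_LO}, suppose that $\Spec(L(M))\subseteq\Spec(L(N))$. Let $X$ be given by Theorem \ref{thm_oracle} with $M_\nu=M$ for all $\nu$. By Friedberg's jump inversion theorem, there is some $Y$ with $Y^{(4)}\equiv_{\mathrm T}X\oplus Z$. By Lemma \ref{lem_LO}, $Y$ computes a copy of $L(M)$, and hence a copy of $L(N)$. By the lemma again, $X\oplus Z$ presents $N^*$. Therefore $N\cong M$.

\section{The second hyperjump}\label{sec_exact}

In this section we prove Theorem \ref{thm_exact} and Corollary \ref{cor_invariants}.

\subsection{The upper bound}

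\begin{lemma}\label{lem_upper}
For every graph $A$, the set $\Spec(A)$ is $\Delta^1_1(\OO^A)$, uniformly in $A$.
\end{lemma}

\begin{proof}
By Nadel's theorem \cite{Nad74}, the Scott rank of $A$ is at most $\w_1^A+1$. So a graph is isomorphic to $A$ if and only if the two are back-and-forth equivalent at level $\w_1^A+\w$. A well-ordering of at least this length is uniformly computable from $\OO^A$, and the back-and-forth relations are defined by arithmetic recursion along it. Hence the isomorphism class of $A$ is uniformly $\Delta^1_1(\OO^A)$. Passing to the spectrum adds only number quantifiers.
\end{proof}

If $A$ is $x''$-computable, then $\OO^A$ is computable from $\OO^x$, uniformly in an index for $A$. So relations (1) and (2) of Theorem \ref{thm_exact} are $\Pi^1_1(\OO^x)$. A graph whose spectrum is $\Spec(A)\cup\Spec(B)$ has an $A$-computable copy. So in (3) we need only quantify over indices of $x''$-computable graphs, and this relation is $\Pi^1_1(\OO^x)$ too.

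\subsection{The lower bound}

Fix $x$ and a $\Pi^1_1(\OO^x)$ set $Q\subseteq\w$. Let $H=\w_1^x\cdot(1+\Rat)$ be the Harrison ordering relative to $x$.

We use a standard consequence of \cite{Har68}. For every $\Pi^1_1(x)$ set $P$ one can effectively find uniformly $x$-computable linear orderings $L_\nu$ of $\w$, such that $L_\nu$ is a well-ordering if $\nu\in P$, and $L_\nu\cong H$ otherwise. To obtain $L_\nu$, start with a tree that is well-founded if and only if $\nu\in P$. Form its product with an ill-founded $x$-computable tree that has no $\Delta^1_1(x)$ path, take the Kleene--Brouwer ordering, and multiply by $\w$ on the right.

\begin{lemma}\label{lem_suslin}
Uniformly in $n$, there are uniformly $x$-computable linear orderings $L_\nu$ of $\w$, for $\nu\in\w^{<\w}$, such that:
\begin{enumerate}
\item each $L_\nu$ is a well-ordering or is isomorphic to $H$;
\item if $L_\nu\cong H$ and $\mu\supseteq\nu$, then $L_\mu\cong H$;
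\item $L_{\nu\cat0}\cong H$ for all $\nu$;
\item $n\notin Q$ if and only if there is some $f\in\w^\w$ such that every $L_{f\rest k}$ is a well-ordering.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\OO^x$ as the set of $j$ such that $T_j$ is well-founded, for a uniformly $x$-computable list of trees $T_j$. There is a computable predicate $R$ such that $n\notin Q$ if and only if $\exists u\,\forall k\,R(n,u\rest k,\OO^x\rest k)$. Call $f$ a \emph{witness} if it takes only positive values and codes a function $u$, a set $V$, and functions $w_j$ for $j<\w$, such that
\begin{itemize}
\item $R(n,u\rest k,V\rest k)$ holds for all $k$;
\item for every $j\notin V$, $w_j$ is a path through $T_j$;
\item for every $j\in V$, $T_j$ is well-founded.
\end{itemize}
The last two clauses force $V=\OO^x$. So a witness exists if and only if $n\notin Q$.

Let $P$ be the set of strings of positive numbers such that the finite information they code violates none of the three clauses. Then $P$ is closed under initial segments, it is $\Pi^1_1(x)$ uniformly in $n$, and its infinite paths are the witnesses. The orderings $L_\nu$ associated with $P$ are as required.
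\end{proof}

Take $Z=x'$ and $U\le_{\mathrm T}x''$. Since $U$ is $1$-generic relative to $x'$, the set $x\oplus U$ does not compute $Z$.

Fix $n$, and let $\bS$ be the full scheme of the family $M_{\seq c\cat\nu}=L_\nu$. Let $A$ be $\AAA(\bS)$ together with one further, distinguished, site whose label is $Z\oplus\overline Z$. So $\Spec(A)$ consists of the oracles that compute $Z$ and present $\AAA(\bS)$.

For each string $\nu$ let $\bP_\nu$ be the path $\seq{L_{(\nu\cat0^\w)\rest k}}_{k<\w}$. Let $B$ be the disjoint union of infinitely many copies of $\AAA_e(\bP_\nu)$, for all $e$ and $\nu$, with an equivalence relation whose classes are the summands. The structure $B$ is presented by $x\oplus U$, and $x''$-computable indices for $A$ and $B$ can be computed from $n$.

\begin{claim}\label{clm_good}
If $n\in Q$, then $\Spec(A)\subseteq\Spec(B)$.
\end{claim}

\begin{proof}
Fix a presentation of $\AAA(\bS)$. Each option $o$, of sort $e$ say, determines an infinite branch of options: take the ancestors of $o$, then $o$ itself, and from then on always the first child option in the presentation. Consider these options, the roots and nodes over them, and the links between these roots. They form a presentation of $\AAA_e(\seq{L_{f\rest k}}_{k<\w})$, uniformly in $o$, where $f$ is the sequence of values along the branch.

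Since $n\in Q$, there is some $\nu\subset f$ with $L_\nu\cong H$. By Lemma \ref{lem_suslin}(2), the structure we have built is a copy of $\AAA_e(\bP_\nu)$. Every $e$ and $\nu$ occur: by Lemma \ref{lem_suslin}(3), we get $\AAA_e(\bP_\nu)$ whenever $o$ has sort $e$ and its sequence of values is $\nu\cat0$. So by taking infinitely many copies for each $o$, we present $B$.
\end{proof}

\begin{claim}\label{clm_bad}
If $n\notin Q$, then $\Spec(A)\not\subseteq\Spec(B)$, and $\Spec(A)\cup\Spec(B)$ is not a degree spectrum.
\end{claim}

\begin{proof}
Choose $f$ such that every $L_{f\rest k}$ is a well-ordering. Let $X$ and $G$ be given by Theorem \ref{thm_oracle} for $\bS$ and $f$, and let $Y=X\oplus G\oplus Z$. Then $X\oplus Z\in\Spec(A)$.

Suppose that $Y$ presents $B$. By taking the first summand of each sort, it presents structures $\AAA_e(\bP_{\nu_e})$ uniformly in $e$, for some strings $\nu_e$. By Theorem \ref{thm_oracle}(3), for some $e$ all the terms of $\bP_{\nu_e}$ are well-orderings. This contradicts Lemma \ref{lem_suslin}(3). So $Y\notin\Spec(B)$, which proves the first statement.

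Now suppose that $\Spec(C)=\Spec(A)\cup\Spec(B)$ for some graph $C$. We may assume that $C$ is computable from $X\oplus Z$. Let $C_G$ be the pullback of $C$ along the permutation $G$. Since $C_G\le_{\mathrm T}Y$, we have $C_G\notin\Spec(B)$. Hence $C_G\in\Spec(A)$, and so $Z=\Phi(C_G)$ for some Turing functional $\Phi$.

We finish with the usual argument about generic copies \cite{Kni86}. Consider the injective sequences $\delta$ such that $\Phi$, applied to the finite diagram of $\delta$ in $C$, disagrees with $Z$ somewhere. They form an $(X\oplus Z)$-c.e.\ set that contains no initial segment of $G$. By genericity, some $\gamma\subset G$ has no extension in this set. Then every copy of $C$ computes $Z$: given an input, search for an injective tuple that extends the image of $\gamma$ and whose diagram makes $\Phi$ converge. But $x\oplus U\in\Spec(B)\subseteq\Spec(C)$, and $x\oplus U$ does not compute $Z$.
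\end{proof}

Claims \ref{clm_good} and \ref{clm_bad} show that $n\mapsto(A,B)$ reduces $Q$ to relations (1) and (3) of Theorem \ref{thm_exact}. For relation (2), compare $A$ with the two-sorted union of $A$ and $B$, whose spectrum is $\Spec(A)\cap\Spec(B)$. This completes the proof of Theorem \ref{thm_exact}.

\subsection{Invariants}

We prove Corollary \ref{cor_invariants}. Given a graph $A$, consider the indices of the $A$-computable graphs that have the same spectrum as $A$. By Lemma \ref{lem_upper} they form a $\Pi^1_1(\OO^A)$ set, uniformly in $A$. Let $I(A)$ be the disjoint union of infinitely many copies of each of these graphs, with an equivalence relation whose classes are the summands, coded as a graph. Then $I(A)$ is uniformly computable from $\OO^{\OO^A}$. Every graph with the same spectrum as $A$ has an $A$-computable copy. So up to isomorphism, the summands of $I(A)$ are exactly the graphs with spectrum $\Spec(A)$. This proves (1).

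Suppose that $z$, $J$ and $E$ are as in (2). Let $x$ compute $z$ and codes for $J$ and $E$. For $x''$-computable $A$, the set $\OO^{A\oplus z}$ is uniformly computable from $\OO^x$. So equality of spectra is $\Sigma^1_1(\OO^x)$ on indices of $x''$-computable graphs, contradicting Theorem \ref{thm_exact}. The last sentence of the corollary follows from (2) and Theorem \ref{thm_complete}.

Similarly, suppose that a relation on graphs lies in the $\sigma$-algebra generated by the analytic sets, and let $x$ compute a code for it. Then it is $\Delta^1_1(\OO^x)$ on indices of $x''$-computable graphs. So it is none of the three relations of Theorem \ref{thm_exact}.

\end{document}
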